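\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\veps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GW}[1]{\mathcal{GW}_+^{#1}}
\newcommand{\BW}[1]{\mathcal{B}_+^{#1}}

\title[Comparing Two Gersten--Witt Complexes]{A Short Comparison of the Two Gersten--Witt Complexes of an Azumaya Algebra with Involution}
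\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Azumaya algebra with involution over a regular ring $R$ has two Gersten--Witt complexes, one built from triangulated Witt groups and one from lattices. By a theorem of First, they are canonically isomorphic. We give a short proof of this theorem in its full generality. Forms are taken with values in the minimal injective resolution of $R$, and the comparison of the differentials then comes down to one chain homotopy. We also recover First's applications to exactness and to the Grothendieck--Serre conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a regular ring in which $2$ is invertible, let $(A,\sigma)$ be an Azumaya $R$-algebra with involution, and let $\veps\in R$ satisfy $\veps^2=1$. A \emph{Gersten--Witt complex} relates the Witt group of $\veps$-hermitian forms over $A$ to the (twisted) Witt groups of the fibers $A(\fp)$. It has the shape
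\begin{equation}\label{EQ:shape}
0\to W_\veps(A,\sigma)\to\bigoplus_{\fp\in R^{(0)}}\tilde W_\veps(A(\fp))
\to\bigoplus_{\fp\in R^{(1)}}\tilde W_\veps(A(\fp))\to\cdots,
\end{equation}
where $R^{(e)}$ consists of the primes of height $e$. For $A=R$, the study of such complexes goes back to Pardon \cite{Pardon}, who conjectured exactness over local rings.

Balmer and Walter \cite{BW} obtained a complex of this shape for $A=R$ from the localization sequence of triangulated Witt groups, and Gille \cite{GilleI}, \cite{GilleII} extended their method to algebras with involution. We denote the result by $\BW{A,\sigma,\veps}$. Gille and Panin \cite{GP} proved it exact when $R$ is local and either contains a field or is geometrically regular over a discrete valuation ring. A second complex, $\GW{A,\sigma,\veps}$, is due to Bayer-Fluckiger, First and Parimala \cite{BFP}. Its differentials are second residue maps, computed from a lattice and its dual. The purpose of this note is to give a simpler proof of the main theorem of \cite{First}, which identifies the two.

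\begin{thm}[{First \cite[Theorem~4.1]{First}}]\label{TH:main}
For every regular ring $R$ with $2\in R^\times$, every separable projective $R$-algebra with involution $(A,\sigma)$, and every $\veps\in R$ with $\veps^2=1$, the cochain complexes $\BW{A,\sigma,\veps}$ and $\GW{A,\sigma,\veps}$ are canonically isomorphic.
\end{thm}

The proof in \cite[\S\S5--7]{First} works with projective resolutions. It identifies the terms by means of a total complex functor, a new kind of transfer in hermitian categories, and a Koszul complex computation. It then compares the differentials by carrying the residue form through resolutions of three different modules.

We use instead the minimal injective resolution $(I,d)$ of $R$. The forms in the $e$-th term of \eqref{EQ:shape} take values in $A\otimes I^e$, and the second residue of a form $f$ turns out to be $d\circ f$ (Lemma~\ref{LM:residue}). For the duality $\Hom_A(-,A\otimes I)$, a lattice with its form is already a hermitian object of the derived category, so nothing has to be resolved or transferred. The equation defining Balmer's boundary map then holds because of the formula for the differential of a $\Hom$-complex; see \eqref{EQ:homotopy}. Apart from the definitions of the two complexes, the proof quotes only standard commutative and homological algebra and the foundations of triangulated Witt groups. In particular, we prove the d\'evissage that we need.

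Several ingredients are borrowed. The duality and its signs are Gille's; see \cite{GilleI} and \cite[\S4.3]{GP}. Gille also used this duality to identify the terms of the two complexes. In the commutative case, dualizing complexes were used to compare the differentials with those of Rost and Schmid by Gille \cite{GilleGraded} and by Jin and Xie \cite[\S4.2]{JX}; the latter also report a construction of residue maps from residual complexes due to Plowman. The three statements of Section~\ref{sec:devissage} are versions of known results: of \cite[Proposition~7.1]{BW}, of the reduction to the heart of a $t$-structure by truncation (Youssin \cite{Youssin}, Sch\"urmann and Woolf \cite[Proposition~2.14]{SW}), and of the d\'evissage of Quebbemann, Scharlau and Schulte \cite{QSS}. Our contribution is the direct comparison with the residue maps of \cite{BFP}.

Section~\ref{sec:prelim} collects preliminaries, and Sections~\ref{sec:lattices} and~\ref{sec:BW} express the two complexes in terms of $I$. Their terms are compared in Section~\ref{sec:devissage} and their differentials in Section~\ref{sec:proof}. Section~\ref{sec:index} recovers the applications given in \cite{First}.

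\subsection*{Notation}
We fix $R$, $A$, $\sigma$, $\veps$ as in Theorem~\ref{TH:main}. Thus $R$ is noetherian with regular local rings, possibly of infinite dimension, $A$ is separable and finite projective over $R$, and $\sigma$ is $R$-linear. Modules are right modules, ``finite'' means finitely generated, and tensor products and supports are taken over $R$. For a prime $\fp$, we write $k(\fp)$ for its residue field, $A(\fp)=A\otimes k(\fp)$, and $M[\fp]=\{x\in M: x\fp=0\}$.

Complexes are indexed cohomologically, and a module is regarded as a complex in degree $0$. The shift $T$ satisfies $(TX)^i=X^{i+1}$ and negates the differential. In a standard triangle $X\to Y\to C\to TX$, the maps into and out of the cone $C$ are the inclusion and the projection.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian forms}
Let $J$ be an $R$-module and write $\theta=\sigma\otimes\id_J$. For an $A$-module $V$, we make $\Hom_A(V,A\otimes J)$ a right $A$-module by $(\phi a)(x)=a^\sigma\phi(x)$. An \emph{$\veps$-hermitian form} on $V$ with values in $A\otimes J$ is a biadditive map $f$ such that
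\[
f(xa,yb)=a^\sigma f(x,y)b,\qquad f(x,y)=\veps f(y,x)^\theta .
\]
We identify $f$ with the map $V\to\Hom_A(V,A\otimes J)$, $x\mapsto f(x,-)$, and call $(V,f)$ a \emph{hermitian space} if this map is bijective. A \emph{lagrangian} is a submodule $N$ with $N=N^\perp$, and a space having one is \emph{metabolic}. Spaces on finite projective $A$-modules with $J=R$, taken modulo metabolic ones, form the Witt group $W_\veps(A,\sigma)$.

\subsection{Triangulated Witt groups}
Our references are \cite{BalmerI}, \cite{BalmerII} and \cite{BW}. Let $\cD$ be an $R$-linear triangulated category with a $1$-exact duality $\#$ and bidual isomorphism $\eta$. All our examples are subquotients of derived categories. Put
\[
D_n=T^n\circ\#,\qquad \eta_n=(-1)^{n(n+1)/2}\eta ,
\]
so that $D_{n+1}T=D_n$ and $D_nD_n=\#\#$. If $(u,v,w)$ is a distinguished triangle, then so is its dual $(D_nv,D_nu,(-1)^nD_{n+1}w)$.

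An \emph{$n$-form} is a morphism $g:X\to D_nX$ with $g=\veps D_ng\circ\eta_n$. If $g$ is invertible, then $(X,g)$ is an \emph{$n$-space}. An $n$-space is \emph{neutral} if there is a distinguished triangle
\begin{equation}\label{EQ:neutral}
L\xrightarrow{\ \alpha\ }X\xrightarrow{D_n\alpha\circ g}D_nL\xrightarrow{\ z\ }TL
\end{equation}
such that $(\veps\eta_n,g,\id)$ is an isomorphism from this triangle to its dual. The first two squares commute automatically, so this last requirement concerns only $z$. The group $W^n_\veps(\cD)$ consists of the $n$-spaces modulo the neutral ones; thus $[X]=0$ if and only if $X\perp X'$ is neutral for some neutral $X'$. We use the following facts.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W:formal} Exact equivalences preserving the duality induce isomorphisms of Witt groups \cite[\S4]{BW}, and $T$ induces $W^n_\veps(\cD)\cong W^{n+2}_{-\veps}(\cD)$ \cite[\S2]{BalmerI}.
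\item\label{W:loc} A thick subcategory $\cC\subseteq\cD$ stable under $\#$ gives a natural exact sequence
\[
\cdots\to W^n_\veps(\cC)\to W^n_\veps(\cD)\to W^n_\veps(\cD/\cC)\xrightarrow{\partial}W^{n+1}_\veps(\cC)\to\cdots
\]
(\cite[Theorem~6.2]{BalmerI}, \cite[\S2]{BW}).
\item\label{W:boundary} Let $g$ be an $n$-form in $\cD$, and let $Y\xrightarrow{g}D_nY\xrightarrow{u}Z\xrightarrow{v}TY$ be a distinguished triangle with $Z\in\cC$. Then $\partial[Y,g]=[Z,h]$ for an $(n+1)$-space $(Z,h)$ satisfying
\[
h\circ u=-D_{n+1}v .
\]
This comes from the definition of $\partial$ \cite[Theorem~2.6, Definitions~2.10 and~5.16]{BalmerI}.
\item\label{W:usual} Let $\cK$ be the bounded homotopy category of finite projective $A$-modules, with the termwise duality $*=\Hom_A(-,A)$ and bidual map $x\mapsto(\phi\mapsto\phi(x)^\sigma)$. Then the natural map $W_\veps(A,\sigma)\to W^0_\veps(\cK)$ is bijective \cite[Theorem~4.3]{BalmerII}.
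\end{enumerate}

\subsection{The minimal injective resolution}\label{subsec:injective}
Let $R\to I^0\xrightarrow{d}I^1\xrightarrow{d}\cdots$ be a minimal injective resolution. By Bass's theorem \cite[Theorem~18.8]{Matsumura}, $I^j$ is the direct sum of the injective hulls of the modules $R/\fp$ for $\fp\in R^{(j)}$. The hull of $R/\fp$ is an $R_\fp$-module, and each of its elements is killed by a power of $\fp$. The localization $I_\fp$ is a minimal injective resolution of $R_\fp$. Since $\Hom_R(I^{j+1},I^j)=0$, there are no nonzero homotopies, so the resolution $I$ is unique up to a unique isomorphism.

Put $E=A\otimes I$. Its differential, again written $d$, is a bimodule map commuting with $\theta$. The description of $I^j$ shows that
\begin{equation}\label{EQ:vanishing}
\Hom_R(M,I^j)=\Hom_R(M,E^j)=0\quad\text{if $M_\fp=0$ for all $\fp\in R^{(j)}$.}
\end{equation}
We compute $\Ext^*_R(-,R)$ and its connecting maps using $I$. For $\fp\in R^{(e)}$, this gives
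\[
\tilde k(\fp):=\Ext^e_{R_\fp}(k(\fp),R_\fp)=I^e[\fp],\qquad A\otimes\tilde k(\fp)=E^e[\fp].
\]

If $\sum_i a_i\otimes b_i$ is a separability idempotent of $A$, then $\phi\mapsto\sum_i\phi(-\,a_i)b_i$ is a natural retraction of $\Hom_R(M,N)$ onto $\Hom_A(M,N)$. Hence an $A$-module which is injective or projective over $R$ has the same property over $A$. It follows that $E$ is an injective resolution of the $A$-module $A$. It also follows that finite $A$-modules have finite projective dimension, because finite $R$-modules do \cite[Theorem~5.94]{Lam}.

\section{The Gersten--Witt Complex via Lattices}\label{sec:lattices}

We recall the definition of $\GW{A,\sigma,\veps}$ from \cite[\S2]{BFP}. Its terms are those of \eqref{EQ:shape}, starting in degree $-1$, where $\tilde W_\veps(A(\fp))$ is the Witt group of hermitian spaces on finite $A(\fp)$-modules with values in $A\otimes\tilde k(\fp)$. These modules are projective, as $A(\fp)$ is semisimple. We write $r_e$ for the differentials. The map $r_{-1}$ is localization. For $e\ge0$, the map $r_e$ has a component $\partial_{\fp,\fq}$ for each $\fp\in R^{(e)}$ and $\fq\in R^{(e+1)}$, which is zero unless $\fp\subseteq\fq$.

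To define $\partial_{\fp,\fq}$ for $\fp\subseteq\fq$, replace $R$ by $R_\fq$ and put $S=R/\fp$ and $\fm=\fq/\fp$. Localization at $\fp$ embeds $\tilde S=\Ext^e_R(S,R)$ and $\tilde\fm^{-1}=\Ext^e_R(\fm,R)$ in $\tilde k(\fp)$. The connecting map of $0\to\fm\to S\to k(\fq)\to0$ induces
\[
\cT:A\otimes\tilde\fm^{-1}\to A\otimes\tilde k(\fq).
\]
Let $(V,f)$ represent a class in $\tilde W_\veps(A(\fp))$. A \emph{lattice} is a finite $A$-submodule $U\subseteq V$ with $U_\fp=V$, and its dual lattice is $U^f=\{x\in V:f(U,x)\subseteq A\otimes\tilde S\}$. One chooses $U$ with $U^f\fq\subseteq U\subseteq U^f$, which is possible by \cite[Lemma~2.1]{BFP}. Then $f(U^f,U^f)\subseteq A\otimes\tilde\fm^{-1}$, and one sets
\[
\partial_{\fp,\fq}[V,f]=[U^f/U,\bar f],\qquad \bar f(x+U,y+U)=\cT f(x,y).
\]

\begin{lem}\label{LM:residue}
We have $A\otimes\tilde S=\{z\in E^e[\fp]:dz=0\}$, and $\cT$ is the restriction of $d$. Consequently,
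\[
U^f=\{x\in V: df(x,U)=0\}\qquad\text{and}\qquad \bar f(x+U,y+U)=df(x,y).
\]
\end{lem}

\begin{proof}
Since $A$ is flat, it suffices to prove the first sentence for $A=R$. Let $M$ be $S$ or $\fm$. By \eqref{EQ:vanishing}, $\Ext^e_R(M,R)$ is the set of maps $\phi:M\to I^e[\fp]$ with $d\phi=0$. As $M_\fp=k(\fp)$, such a map has the form $a\mapsto az$ for a unique $z\in I^e[\fp]$, and $z$ is the image of $\phi$ in $\tilde k(\fp)$. Taking $M=S$ gives the description of $\tilde S$. For $M=\fm$, the connecting map is computed by extending $\phi$ to $S$ and composing with $d$. The formula $a\mapsto az$ provides an extension, so $\cT z=dz$.
\end{proof}

\section{The Gersten--Witt Complex via Triangulated Categories}\label{sec:BW}

Let $\cK$ be as in \ref{W:usual}, and let $\cK_e$ be the subcategory of complexes whose cohomology is supported in codimension at least $e$. Following \cite{BW} and \cite[\S4]{First}, $\BW{A,\sigma,\veps}$ is the complex
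\[
0\to W^0_\veps(\cK)\xrightarrow{b_{-1}}W^0_\veps(\cK_0/\cK_1)\xrightarrow{b_0}W^1_\veps(\cK_1/\cK_2)\xrightarrow{b_1}\cdots .
\]
Here $b_{-1}$ comes from the quotient functor. For $e\ge0$, the map $b_e$ is $\partial$ followed by $W^{e+1}_\veps(\cK_{e+1})\to W^{e+1}_\veps(\cK_{e+1}/\cK_{e+2})$.

As Gille does, we pass to an equivalent category. Let $\cD=\cD(A)$ be the full subcategory of the derived category of all $A$-modules consisting of the complexes $X$ with $\bigoplus_i\HH^i(X)$ finite. Define $X^\#$ by
\begin{equation}\label{EQ:dual}
(X^\#)^n=\prod_j\Hom_A(X^{j-n},E^j),\qquad \delta\phi=\phi\circ d_X+(-1)^{n+1}d\circ\phi ,
\end{equation}
where $\delta$ is the differential and $\phi$ has degree $n$. Since $E$ is a bounded below complex of injectives, $\#$ preserves quasi-isomorphisms. Also, $(TX)^\#=T^{-1}(X^\#)$. Define $\eta:X\to X^{\#\#}$ on homogeneous elements by
\[
\eta(x)(\phi)=(-1)^{j(j+1)/2}\phi(x)^\theta\qquad\text{when }\phi(x)\in E^j .
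\]
This is a chain map, because the signs for $j$ and $j+1$ differ by $(-1)^{j+1}$. The sign is chosen so that
\begin{equation}\label{EQ:evaluation}
\eta_e(x)(\phi)=\phi(x)^\theta\qquad\text{when }\phi(x)\in E^e .
\end{equation}

By \ref{subsec:injective}, the functor $\cK\to\cD$ is an equivalence. For $P\in\cK$, the map $A\to E$ induces a natural quasi-isomorphism $P^*\to P^\#$ compatible with $T$ and with the bidual maps. Therefore $(\cD,\#,\eta)$ is a triangulated category with $1$-exact duality equivalent to $\cK$. We compute $\BW{A,\sigma,\veps}$ from $\cD$ and its codimension filtration $\cD_e=\cD_e(A)$ from now on.

For a prime $\fp$, the natural map $(X^\#)_\fp\to(X_\fp)^\#$ is a quasi-isomorphism, as one sees on $\cK$. Thus localization preserves the duality and the filtration, and it induces a morphism $\BW{A,\sigma,\veps}\to\BW{A_\fp,\sigma_\fp,\veps}$.

\section{D\'evissage}\label{sec:devissage}

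In this section we identify the terms of the two complexes.

\begin{lem}\label{LM:localization}
Localization is an equivalence $\cD_e/\cD_{e+1}\to\bigoplus_{\fp\in R^{(e)}}\cD_e(A_\fp)$. Hence $W^n_\veps(\cD_e/\cD_{e+1})\cong\bigoplus_{\fp\in R^{(e)}}W^n_\veps(\cD_e(A_\fp))$ for all $n$.
\end{lem}

\begin{proof}
Let $X,Y\in\cD_e$. The primes of height $e$ in the support of $X$ are minimal in it, so they are finite in number. Let $\Sigma$ be the complement of their union. Multiplication by an element of $\Sigma$ on $X$ has its cone in $\cD_{e+1}$, so it becomes invertible in the quotient.

Working in $\cK$, we see that $N=\Hom_\cD(X,Y)$ is a finite $R$-module and that $N_\fp=\Hom(X_\fp,Y_\fp)$ for every prime $\fp$. Thus $\Sigma^{-1}N$ has finite length over $\Sigma^{-1}R$, and
\[
\Sigma^{-1}\Hom_\cD(X,Y)=\bigoplus_{\fp\in R^{(e)}}\Hom(X_\fp,Y_\fp).
\]
This shows that the functor is full. It also shows that a morphism of $\cD_e$ vanishing at all $\fp\in R^{(e)}$ vanishes in the quotient. Applying this to the numerator of a fraction gives faithfulness.

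The essential image is therefore a triangulated subcategory, and it remains to see that it contains every $A_\fp$-module $V$ of finite length, placed in the $\fp$-component. The $A$-span of a finite generating set of $V$ is killed by a power of $\fp$, so it is a preimage.
\end{proof}

Until Construction~\ref{CN:t}, assume that $R$ is local of dimension $e$ with maximal ideal $\fp$. Then $\cD_e$ consists of the complexes with cohomology of finite length. For a module $M$ of finite length, \eqref{EQ:vanishing} gives
\[
D_eM=M^\vee:=\Hom_A(M,E^e).
\]
By \eqref{EQ:evaluation}, an $e$-space on $M$ is the same thing as an $E^e$-valued hermitian space. Since $\vee$ is an exact duality, the submodules of such a space satisfy $N^{\perp\perp}=N$ and $(N\cap N')^\perp=N^\perp+N'^\perp$.

For any $X\in\cD_e$, the maps with values in the last term $E^e$ form a subcomplex $X^\vee\subseteq D_eX$. The quotient is filtered by shifts of the complexes $\Hom_A(X,E^j)$ with $j<e$, and these are acyclic by \eqref{EQ:vanishing} and the injectivity of $E^j$. So there are natural isomorphisms
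\begin{equation}\label{EQ:cohomology}
\HH^i(D_eX)\cong\HH^i(X^\vee)\cong\HH^{-i}(X)^\vee .
\end{equation}
By \eqref{EQ:evaluation}, the restriction of $\eta_e(x)$ to $X^\vee$ is $\phi\mapsto\phi(x)^\theta$. Hence $\HH^0$ respects the dualities and the bidual maps, and it takes $e$-spaces to $E^e$-valued hermitian spaces.

\begin{lem}\label{LM:neutral}
An $e$-space $X$ in $\cD_e$ is neutral if and only if $\HH^0(X)$ is metabolic. Every $(e+1)$-space in $\cD_e$ is neutral.
\end{lem}

\begin{proof}
If an $e$-space $X$ is neutral, then the cohomology sequence of \eqref{EQ:neutral} shows that the image of $\HH^0(\alpha)$ is a lagrangian.

For the other assertions, let $(X,g)$ be an $n$-space. If $n=e$, let $N$ be a lagrangian of $\HH^0(X)$, and if $n=e+1$, let $N=0$. Let $\alpha:L\to X$ be the inclusion of the subcomplex which agrees with $X$ in negative degrees, vanishes in positive degrees, and consists in degree $0$ of the cocycles with class in $N$. Put $\beta=D_n\alpha\circ g$. By \eqref{EQ:cohomology}, $D_nL$ has no cohomology in negative degrees, and the sequences
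\begin{equation}\label{EQ:short}
0\to\HH^i(L)\xrightarrow{\alpha}\HH^i(X)\xrightarrow{\beta}\HH^i(D_nL)\to0
\end{equation}
are exact. Indeed, for $(n,i)=(e,0)$ this says that $N$ is a lagrangian, and in all other cases one outer term is zero and the map at the other end is bijective.

Since $L$ has cohomology in degrees $\le0$ and $D_nL$ in degrees $\ge0$, a morphism $L\to D_nL$ is determined by its effect on $\HH^0$, and $\Hom(TL,D_nL)=0$. The first fact gives $\beta\alpha=0$. So $\beta$ factors through a morphism from the cone of $\alpha$ to $D_nL$, which is an isomorphism by \eqref{EQ:short}. We obtain a distinguished triangle $(\alpha,\beta,z)$ as in \eqref{EQ:neutral}.

Transporting the dual triangle along $(\veps\eta_n,g,\id)$ gives another distinguished triangle $(\alpha,\beta,z')$, and we must show that $z=z'$. There is an endomorphism $\lambda$ of $D_nL$ with $\lambda\beta=\beta$ and $z'\lambda=z$. Then $\lambda-\id$ factors through a morphism $TL\to D_nL$. Hence $\lambda=\id$ and $z=z'$.
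\end{proof}

A form on a module killed by $\fp$ takes its values in $E^e[\fp]=A\otimes\tilde k(\fp)$. The spaces defining $\tilde W_\veps(A(\fp))$ are therefore exactly the $e$-spaces on finite modules killed by $\fp$.

\begin{prp}\label{PR:devissage}
The resulting map $\tilde W_\veps(A(\fp))\to W^e_\veps(\cD_e)$ is an isomorphism.
\end{prp}

\begin{proof}
The map is well defined by Lemma~\ref{LM:neutral}. Given an $e$-space $X$, choose a submodule $N\subseteq\HH^0(X)$ which is maximal subject to $N\subseteq N^\perp$, and let $(V,f)$ be the induced space on $N^\perp/N$. If $V\fp^m\ne0=V\fp^{m+1}$ for some $m\ge1$, then $f(V\fp^m,V\fp^m)=0$, contrary to the maximality of $N$. Thus $V\fp=0$. The diagonal image of $N^\perp$ is a lagrangian of $\HH^0(X)\perp(V,-f)$, so $X\perp(V,-f)$ is neutral by Lemma~\ref{LM:neutral}. This proves surjectivity.

Suppose now that the class of a space $V$ maps to zero. By Lemma~\ref{LM:neutral}, there is a space $M$ of finite length such that $M$ has a lagrangian $N$ and $V\perp M$ has a lagrangian $\Lambda$. In $V\perp M$ we have $N^\perp=V\oplus N$. The submodule $\Lambda'=(\Lambda\cap N^\perp)+N$ satisfies $\Lambda'^\perp=(\Lambda+N)\cap N^\perp=\Lambda'$. Hence $\Lambda'/N$ is a lagrangian of $N^\perp/N=V$.
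\end{proof}

\begin{construction}\label{CN:t}
Let $R$ be arbitrary again. For $e\ge0$, let
\[
t_e:W^e_\veps(\cD_e/\cD_{e+1})\xrightarrow{\ \sim\ }\bigoplus_{\fp\in R^{(e)}}\tilde W_\veps(A(\fp))
\]
be the isomorphism of Lemma~\ref{LM:localization} followed by the inverses of the isomorphisms of Proposition~\ref{PR:devissage}. Let $t_{-1}$ be the inverse of the isomorphism in \ref{W:usual}. These maps commute with localization at any prime, and they involve no choices, because $I$ is unique up to a unique isomorphism.
\end{construction}

\section{Proof of Theorem~\ref{TH:main}}\label{sec:proof}

We show that
\begin{equation}\label{EQ:goal}
t_{e+1}\circ b_e=(-1)^{e+1}\,r_e\circ t_e\qquad(e\ge-1).
\end{equation}
The maps $s_e=(-1)^{e(e+1)/2}t_e$ then form the required isomorphism of complexes.

For $e=-1$, both sides send the class of a space $(P,f)$ over $A$ to the family $([P_\fp,f_\fp])_\fp$. Let $e\ge0$. To compare the components at $\fq\in R^{(e+1)}$, we may localize at $\fq$. So assume that $R$ is local of dimension $e+1$ with maximal ideal $\fq$; then $\cD_{e+2}=0$ and $b_e=\partial$. Let $\fp\in R^{(e)}$, let $(V,f)$, $U$ and $\bar f$ be as in Section~\ref{sec:lattices}, and put $Z=U^f/U$. We have to prove that
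\[
\partial\, t_e^{-1}[V,f]=(-1)^{e+1}[Z,\bar f]\qquad\text{in }W^{e+1}_\veps(\cD_{e+1}).
\]

\medskip
\noindent\emph{Step 1. The lattice $U$ represents $t_e^{-1}[V,f]$.}
By \eqref{EQ:vanishing} and \eqref{EQ:dual}, $D_eU$ is the complex
\[
\Hom_A(U,E^e)\xrightarrow{\ -d\ }\Hom_A(U,E^{e+1})
\]
in degrees $0$ and $1$. An element of $\fq\smallsetminus\fp$ acts injectively on $U$. It therefore acts surjectively on the second term, and hence on the finite module $\HH^1(D_eU)$, which vanishes by Nakayama's lemma. The first term equals $\Hom_A(V,E^e[\fp])$, which $f$ identifies with $V$, and the kernel of $d$ corresponds to $U^f$ by Lemma~\ref{LM:residue}. Thus
\[
\gamma:U^f\to D_eU,\qquad x\mapsto f(x,-)|_U,
\]
is a quasi-isomorphism.

Let $g=\gamma|_U$. By \eqref{EQ:evaluation}, $g$ is an $e$-form, and its cone is isomorphic to $Z\in\cD_{e+1}$. So $(U,g)$ is an $e$-space in $\cD_e/\cD_{e+1}$. It localizes to $(V,f)$ at $\fp$ and to zero at the other primes of height $e$, which means that $t_e[U,g]=[V,f]$.

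\medskip
\noindent\emph{Step 2. The boundary of $(U,g)$.}
Let $C=(U\hookrightarrow U^f)$ be the cone of the inclusion, in degrees $-1$ and $0$. Let $u:U^f\to Z$, $\pi:C\to Z$ and $\rho:C\to TU$ be the projections. Then $\pi$ is a quasi-isomorphism, and the triangle
\[
U\xrightarrow{\ g\ }D_eU\xrightarrow{u\gamma^{-1}}Z\xrightarrow{\rho\pi^{-1}}TU
\]
is distinguished. By \ref{W:boundary}, $\partial[U,g]=[Z,h]$, where $h$ satisfies
\begin{equation}\label{EQ:h}
D_{e+1}\rho\circ\gamma+D_{e+1}\pi\circ h\circ u=0\qquad\text{in }\Hom_\cD(U^f,D_{e+1}C).
\end{equation}
This equation determines $h$, because $D_{e+1}\pi$ is invertible, $D_{e+1}Z=\Hom_A(Z,E^{e+1})$ is a module, and $u$ is a surjection of modules.

It remains to check that $h=(-1)^{e+1}\bar f$ is a solution. For this $h$, the left side of \eqref{EQ:h} is a chain map from $U^f$ into
\[
(D_{e+1}C)^0=(C^\#)^{e+1}=\Hom_A(U,E^e)\oplus\Hom_A(U^f,E^{e+1}).
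\]
By Lemma~\ref{LM:residue} and \eqref{EQ:dual}, it sends $x$ to
\begin{equation}\label{EQ:homotopy}
\bigl(f(x,-)|_U,\ (-1)^{e+1}df(x,-)|_{U^f}\bigr)=\delta\bigl(f(x,-)|_{U^f}\bigr),
\end{equation}
where $f(x,-)|_{U^f}\in\Hom_A(U^f,E^e)=(C^\#)^e$. The differential of $D_{e+1}C$ is $(-1)^{e+1}\delta$, so $x\mapsto(-1)^{e+1}f(x,-)|_{U^f}$ is a null-homotopy. This proves \eqref{EQ:goal}, and with it Theorem~\ref{TH:main}. \qed

\begin{remark}
Other customary conventions for distinguished triangles, or for the connecting maps of $\Ext$, multiply $b_e$ or $r_e$ by a sign depending only on $e$. Such a change affects only the signs in the definition of $s_e$.
\end{remark}

\section{Algebras of Index at Most $2$}\label{sec:index}

We close by deducing \cite[Theorems~8.1 and~1.1]{First}. The argument is First's and rests on the same results of \cite{BFP}, except that Lemma~\ref{LM:neutral} and the localization sequence take the place of the Gersten--Witt spectral sequence.

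\begin{thm}\label{TH:exact}
Let $R$ be a regular semilocal domain with $\dim R\le3$, and let $A$ be an Azumaya $R$-algebra with $\ind A\le2$, equipped with an orthogonal or symplectic involution $\sigma$. Then $\GW{A,\sigma,\veps}$ and $\BW{A,\sigma,\veps}$ are exact.
\end{thm}

The results needed from \cite{BFP} are as follows; the base is a regular semilocal domain throughout.
\begin{enumerate}[label=(\alph*)]
\item\label{BFP:top} $\GW{A,\sigma,\veps}$ is exact in degree $\dim R$ \cite[Theorem~5.1]{BFP}.
\item\label{BFP:odd} $\GW{A,\sigma,\veps}$ is exact if $\dim R\le4$ and $(A,\sigma)$ is an Azumaya algebra with involution, of either kind, of odd index \cite[Theorem~9.4]{BFP}.
\item\label{BFP:reduce} Theorem~\ref{TH:exact} follows from two special cases: the case $A=R$, and the case in which $\deg A=2$ and $A$ contains anticommuting units $\lambda,\mu$ with $\lambda^\sigma=-\lambda$, $\mu^\sigma=-\mu$ and $\lambda^2\in R$ \cite[Theorem~8.7]{BFP}.
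\item\label{BFP:octagon} In the second case of \ref{BFP:reduce}, put $C_\pm=\GW{A,\sigma,\pm1}$, and let $\tau$ be the standard involution of the quadratic \'etale algebra $B=R[\lambda]$. There is an exact sequence of complexes
\[
0\to C_+\to X_1\to C_-\to X_2\to C_-\to X_3\to C_+\to0,
\]
where $X_1=\GW{B,\tau,1}$, $X_2=\GW{B,\id,1}$ and $X_3=\GW{B,\tau,-1}$. This is the octagon of \cite[Theorem~6.2]{BFP}, whose eighth term $\GW{B,\id,-1}$ is zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{TH:exact}]
We identify the two complexes by Theorem~\ref{TH:main}. By \ref{BFP:odd} and \ref{BFP:reduce}, we may assume that we are in the situation of \ref{BFP:octagon}. Write $H^i_\pm=\HH^i(C_\pm)$. By \ref{BFP:top}, $H^3_\pm=0$.

Since $\cD_4=0$, for either sign $\veps$ we have an exact sequence
\[
W^2_\veps(\cD_2/\cD_3)\xrightarrow{b_2}W^3_\veps(\cD_3)\to W^3_\veps(\cD_2)\to W^3_\veps(\cD_2/\cD_3).
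\]
Here $b_2$ is onto, and the last group vanishes by Lemmas~\ref{LM:localization} and~\ref{LM:neutral}. Hence $W^1_{\pm1}(\cD_2)\cong W^3_{\mp1}(\cD_2)=0$, and so $W^1_\veps(\cD_1)\to W^1_\veps(\cD_1/\cD_2)$ is injective. This gives $\ker b_0=\ker\partial=\im b_{-1}$, that is, $H^0_\pm=0$.

The complexes $X_1,X_2,X_3$ are exact by \ref{BFP:odd}. For $X_2$, we apply \ref{BFP:odd} over each connected component of $B$, noting that the codimension filtrations over $B$ and over $R$ coincide. Let $G^i$ be the cohomology of the image of $X_2\to C_-$. Then the image of $X_1\to C_-$, the kernel of $X_2\to C_-$ and the kernel of $X_3\to C_+$ have $i$-th cohomology $H_+^{i+1}$, $G^{i-1}$ and $H_+^{i-1}$, respectively. The two copies of $C_-$ therefore give exact sequences
\begin{gather*}
G^{i-2}\to H^{i+1}_+\to H^i_-\to G^{i-1}\to H^{i+2}_+,\\
H^{i-2}_+\to G^i\to H^i_-\to H^{i-1}_+\to G^{i+1}.
\end{gather*}
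All these groups vanish outside degrees $-1,\dots,3$. The first sequence, for $i=-2$ and $i=0$, gives $H^{-1}_+=H^1_+=0$. The second, for $i=3$, gives $H^2_+=0$. Thus $C_+$ is exact. Now $H^i_-\cong G^{i-1}\cong H^{i-1}_-$ for all $i$, so $C_-$ is exact too.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{TH:exact}, let $K$ be the fraction field of $R$, and let $\mathbf G$ be the neutral component of the unitary group scheme of $(A,\sigma)$. Then the map $\HH^1_{\et}(R,\mathbf G)\to\HH^1_{\et}(K,\mathbf G)$ is injective.
\end{cor}

\begin{proof}
By \cite[Proposition~8.7]{Octagon}, over a regular semilocal domain this follows from the injectivity of $W_{\pm1}(A,\sigma)\to W_{\pm1}(A\otimes K,\sigma\otimes\id_K)$. The latter is Theorem~\ref{TH:exact} in degree $-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BalmerI} P.~Balmer, \emph{Triangular Witt groups. I. The 12-term localization exact sequence}, $K$-Theory \textbf{19} (2000), 311--363.

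\bibitem{BalmerII} P.~Balmer, \emph{Triangular Witt groups. II. From usual to derived}, Math. Z. \textbf{236} (2001), 351--382.

\bibitem{BW} P.~Balmer and C.~Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 127--152.

\bibitem{BFP} E.~Bayer-Fluckiger, U.~A. First and R.~Parimala, \emph{On the Grothendieck--Serre conjecture for classical groups}, J. Lond. Math. Soc. (2) \textbf{106} (2022); arXiv:1911.07666.

\bibitem{First} U.~A. First, \emph{On the Gersten--Witt complex of an Azumaya algebra with involution}, arXiv:2102.06264.

\bibitem{Octagon} U.~A. First, \emph{An $8$-periodic exact sequence of Witt groups of Azumaya algebras with involution}, Manuscripta Math. \textbf{170} (2023); arXiv:1910.03232.

\bibitem{GilleI} S.~Gille, \emph{A Gersten--Witt complex for hermitian Witt groups of coherent algebras over schemes. I. Involution of the first kind}, Compos. Math. \textbf{143} (2007), 271--289.

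\bibitem{GilleII} S.~Gille, \emph{A Gersten--Witt complex for hermitian Witt groups of coherent algebras over schemes. II. Involution of the second kind}, J. $K$-Theory \textbf{4} (2009), 347--377.

\bibitem{GilleGraded} S.~Gille, \emph{A graded Gersten--Witt complex for schemes with a dualizing complex and the Chow group}, J. Pure Appl. Algebra \textbf{208} (2007), 391--419.

\bibitem{GP} S.~Gille and I.~Panin, \emph{On the Gersten conjecture for hermitian Witt groups}, arXiv:2201.10715.

\bibitem{JX} F.~Jin and H.~Xie, \emph{A Gersten complex on real schemes}, arXiv:2007.04625.

\bibitem{Lam} T.~Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem{Pardon} W.~Pardon, \emph{A ``Gersten conjecture'' for Witt groups}, in: Algebraic $K$-theory, Part II (Oberwolfach, 1980), Lecture Notes in Math. 967, Springer, 1982.

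\bibitem{QSS} H.-G. Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem{SW} J.~Sch\"urmann and J.~Woolf, \emph{Witt groups of abelian categories and perverse sheaves}, Ann. $K$-Theory \textbf{4} (2019); arXiv:1803.06755.

\bibitem{Youssin} B.~Youssin, \emph{Witt groups of derived categories}, $K$-Theory \textbf{11} (1997), 373--395.

\end{thebibliography}

\end{document}
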